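\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Qt}{\operatorname{Qt}}
\newcommand{\diffaut}{\operatorname{Aut}^{\Delta}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathbf i}

\title{Automorphism groups of differentially closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
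The groups that occur as the full automorphism group of a
differentially closed field of characteristic zero are determined,
for any finite number of commuting derivations. They are the groups
$G$ that have a torsion-free subgroup of index at most two and in
which $C_G(\sigma)/\langle\sigma\rangle$ is left-orderable for every
involution $\sigma$. Each such group is realized in every infinite
cardinality not less than its own. In particular, there are rigid
differentially closed fields of all infinite cardinalities, and there
are differentially closed fields with exactly two automorphisms. This
answers questions of Marker. The fields are built from tensor
products whose factors are permuted by the group.
\end{abstract}

\section{Introduction}

Differentially closed fields without nontrivial automorphisms were
first constructed by Marker~\cite{Ma}, in answer to a question of
Miller. Their existence was unexpected: an algebraically closed field
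always has many automorphisms, and the differential closure of a
field that is not already closed is never rigid. Marker's fields are
countable and have one derivation. He asked whether there are
uncountable rigid examples, and whether the automorphism group can be
finite and nontrivial (on the latter question see
also~\cite[\S\,6]{Mi}). Both questions are special cases of an inverse
problem: which groups are automorphism groups of differentially closed
fields? For fields subject to no closedness condition every group
occurs~\cite{FK,DG}. In our situation the Artin--Schreier theorem
imposes restrictions.

In this paper the inverse problem is solved. Call a group $G$
{\it admissible} if it has a torsion-free subgroup of index at most
two and the group $C_G(\sigma)/\langle\sigma\rangle$ is left-orderable
for every involution $\sigma\in G$. Thus every torsion-free group is
admissible. We prove that the automorphism groups of differentially
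closed fields are exactly the admissible groups, and that an
admissible group $G$ is realized by $2^\kappa$ nonisomorphic fields in
each infinite cardinality $\kappa\geqslant|G|$. The number of
derivations is arbitrary. Theorem~\ref{main} gives the answer over any
prescribed ground field. Along the way we show that the admissible
groups are also exactly the groups that can act faithfully on an
algebraically closed field of characteristic zero. Groups are
considered throughout as abstract groups, without topology.

Our starting point is Trushin's construction of differential
closures~\cite{Tr}. He forms the tensor product of all simple
differentially finitely generated algebras over a field, finds in it a
prime differential ideal whose residue field contains nothing unwanted
(for example, no new transcendental constants), and repeats this
countably many times. The resulting field is controlled through the
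local simplicity of its subalgebras. We let a group permute the
factors of the tensor product. The ideal must then be invariant, and
we take the zero ideal. Two difficulties arise. First, the action has
to be extended to the algebraic closure of the residue field. We do
this by decomposing an algebraic closure itself into a tower of tensor
products. Second, the residue field now does acquire new constants,
and its subalgebras need not be locally simple. What can still be
controlled is the set of solutions of the differential equation of the
modular function $j$. Every such solution lies in a single factor, and
in a single factor local simplicity is again available.

Several other ideas are borrowed. Coding information in a
differentially closed field by the numbers of independent solutions of
a family of equations goes back to Shelah~\cite{Sh} and, for countable
fields, to Hrushovski and Sokolovi\'c (see~\cite{Pi}). It also
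underlies~\cite{MM} and~\cite{Ma}. The one deep result that we use
without proof is the Ax--Schanuel theorem of Pila and
Tsimberman~\cite{PT}. The consequences we draw from it are algebraic
forms of the strong minimality, triviality and orthogonality theorems
proved for one derivation by Freitag and Scanlon~\cite{FS}.
Aslanyan~\cite{As} showed how results of this kind follow from
Ax--Schanuel. Our Lemma~\ref{disjoint} on linear disjointness is the
field case of a property of independent systems that is familiar in
stability theory~\cite{GK,Hr}. We give proofs of these statements in
the form in which they are needed.

The paper ends with an application to ordered fields.
Singer~\cite{Si2} proved that adjoining $\sqrt{-1}$ to a closed
ordered differential field gives a differentially closed field.
Theorem~\ref{ordered} shows that the converse fails for real closed
differential fields.

\section{Detailed structure of the paper}

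The argument has three parts. Section~\ref{sec4} produces
automorphisms, \S\,\ref{sec5} provides invariants that every
automorphism must respect, and \S\S\,\ref{sec6} and~\ref{sec7} combine
the two. Terminology and classical facts are collected
in~\S\,\ref{sec3}.

Subsection~\ref{sec41} introduces free composites. In
Subsection~\ref{sec42} a faithful action on an algebraically closed
field is extended to a free composite of copies of an arbitrary
extension (Proposition~\ref{induced}). It remains to find one faithful
action to start from. For this we decompose an algebraic closure in
Subsection~\ref{sec43} (Corollary~\ref{gluing}) and let an admissible
group act on it in Subsection~\ref{sec44} (Theorem~\ref{lifting}).

Subsection~\ref{sec51} recalls the equation of the $j$-function. In
Subsection~\ref{sec52} we locate its solutions in a free composite
(Theorem~\ref{onefactor}). In Subsection~\ref{sec53} we show that a
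simple algebra adds no solutions to an equation of this kind that
already has one (Proposition~\ref{simple}).

In~\S\,\ref{sec6} we record a well-ordering of the orbits of a group by
numbers of solutions, and prove that isomorphisms preserve it
(Proposition~\ref{decoding}). Differentially closed fields carrying
such a record are constructed in~\S\,\ref{sec7}
(Theorem~\ref{extension}), and the classification follows
(Theorem~\ref{main}). Ordered fields are treated in~\S\,\ref{sec8}.

\section{Definitions and notation}\label{sec3}

All fields have characteristic zero. Differential rings are
commutative and carry a fixed set
$$
\Delta=\{\,\delta_1,\ldots,\delta_m\,\},\qquad m\geqslant1,
$$
of commuting derivations. A group acting on a differential field is
understood to act by differential automorphisms. The group of all
differential automorphisms of $L$ is $\diffaut(L)$, and
$\diffaut(L/K)$ is the subgroup fixing $K$ pointwise. The field $L$ is
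{\it rigid} if $\diffaut(L)=1$. We write $\Qt(B)$ for the field of
fractions of a domain $B$, and $F^\alg$ for an algebraic closure of
$F$. Derivations extend uniquely to algebraic extensions. Hence an
embedding of $F^\alg$ into a differential field is differential as
soon as its restriction to $F$ is.

As in~\cite{Tr}, a nonzero differential ring is {\it simple} if it has
no nonzero proper differential ideals, and a differential domain $B$
is {\it locally simple} if $B_s$ is simple for some $s\neq0$. A field
$L$ is {\it differentially closed} if $L$ is the only simple
differentially finitely generated $L$-algebra. Equivalently, every
finite system of differential equations and inequations over $L$ that
is solvable in an extension is solvable in $L$. Such a field is
algebraically closed.

We use the basic theory of differential ideals, including the
Ritt--Raudenbush basis theorem, as presented in~\cite{Ko}. In
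particular, a simple differential algebra over a field is a domain.
The following facts will be referred to by number.

\begin{enumerate}
\item[(F1)] A differentially finitely generated subalgebra of a simple
differentially finitely generated algebra over a field is locally
simple \cite[Ch.~III, \S\,10, Proposition~7]{Ko}.

\item[(F2)] If $F\subseteq L$ are differential fields, then $F$ and
the constants of $L$ are linearly disjoint over the constants of $F$.
Adjoining differential indeterminates to $F$ adds no constants
\cite[Ch.~II]{Ko}.

\item[(F3)] A nontrivial automorphism of finite order of an
algebraically closed field $\Omega$ has order two, its fixed field $R$
is real closed, and $\Omega=R(\ii)$, where $\ii^2=-1$
(Artin--Schreier). An order-preserving automorphism of an ordered
field extends uniquely to its real closure \cite[Ch.~VI, \S\,9,
and Ch.~XI]{La}.
\end{enumerate}

An {\it involution} is an element of order two, and $C_G(\sigma)$ is
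the centralizer of $\sigma$ in $G$. A group is {\it left-orderable} if
it has a linear order invariant under left multiplication. A group
that acts faithfully on a linearly ordered set and preserves the order
is left-orderable: choose an auxiliary well-ordering of the set, and
compare two group elements by their values at the first point where
they differ.

\section{Group actions on tensor products}\label{sec4}

A single automorphism of a field always extends to the algebraic
closure. For a group of automorphisms the extensions have to be chosen
compatibly, and this may be impossible. In this section we make such a
choice for the fields that we need.

\subsection{Free composites}\label{sec41}

Let $K$ be an algebraically closed differential field, and let
$\{E_\lambda\}_{\lambda\in\Lambda}$ be a nonempty family of
algebraically closed differential extensions of $K$. Their tensor
product over $K$, that is, the direct limit of the finite tensor
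products, is a domain because $K$ is algebraically closed.

\begin{definition}
The differential field $E=\Qt(\otimes_\lambda E_\lambda)^\alg$ is
called the {\it free composite} of the fields $E_\lambda$ over $K$.
The fields $E_\lambda$ are its {\it factors}.
\end{definition}

For $S\subseteq\Lambda$ let $E_S$ be the algebraic closure in $E$ of
the subfield generated by $K$ and the $E_\lambda$ with $\lambda\in S$.
The union of transcendence bases of the factors is a transcendence
basis of $E$ over $K$, and so $E_S\cap E_T=E_{S\cap T}$. Hence for
each $a\in E$ there is a smallest set $S$ with $a\in E_S$. It is
finite. We call it the {\it support} of $a$ and denote it by
$\supp a$. The elements with empty support are those of $K$. If
$K(a)^\alg=K(b)^\alg$, then $\supp a=\supp b$.

The factors can be regrouped. If $\Lambda$ is partitioned into
nonempty sets $S$, then $E$ is the free composite of the fields $E_S$.
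Conversely, a free composite of free composites over $K$ is the free
composite of all their factors.

\subsection{Induced extensions}\label{sec42}

In this subsection a group $G$ acts faithfully on an algebraically
closed differential field $K$. Let $B$ be a $K$-algebra that is a
domain. For each $g\in G$ take a copy $B_g=\{\,g*b\mid b\in B\,\}$ of
the ring $B$, and make it a $K$-algebra by identifying $g*c$ with
$g(c)$ for $c\in K$. Put
$$
T(B)=\bigotimes_{g\in G}B_g,
$$
where the product is taken over $K$. This is a domain, and the rule
$h(g*b)=hg*b$ extends the action of $G$ from $K$ to $T(B)$. A
homomorphism of $K$-algebras $\psi\colon B\to K$ gives a
$G$-equivariant homomorphism of $K$-algebras
$$
\widetilde\psi\colon T(B)\to K,\qquad g*b\mapsto g(\psi(b)).
$$
These homomorphisms are not required to be differential.

\begin{lemma}\label{density}
If $B$ is finitely generated over $K$ and $f$ is a nonzero element of
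$T(B)$, then $\widetilde\psi(f)\neq0$ for some $\psi$.
\end{lemma}
\begin{proof}
By Noether normalization $B$ is integral over a polynomial subring
$K[x_1,\ldots,x_d]$. Then $T(B)$ is integral over the polynomial ring
in the variables $g*x_l$, so $f$ divides a nonzero polynomial $p$ in
these variables. Let $g_1,\ldots,g_n$ be distinct elements of $G$ that
include all those occurring in $p$. They are distinct automorphisms of
$K$. By the linear independence of characters there are
$b_1,\ldots,b_n\in K$ for which the matrix $(g_i(b_k))$ is invertible.
The substitution
$$
g_i*x_l\mapsto\sum_k q_{lk}\,g_i(b_k)
$$
therefore turns $p$ into a nonzero polynomial in the variables
$q_{lk}$. Choose rational values of the $q_{lk}$ at which this
polynomial does not vanish. The map $x_l\mapsto\sum_k q_{lk}b_k$
extends, by integrality, to a homomorphism $\psi\colon B\to K$. We
have $\widetilde\psi(p)\neq0$, and hence $\widetilde\psi(f)\neq0$.
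\end{proof}

\begin{proposition}\label{induced}
Let $A$ be an algebraically closed differential extension of $K$. Then
the action of $G$ on $K$ extends to a differential field
$K'\supseteq A$ which is the free composite over $K$ of the fields
$g(A)$, $g\in G$.
\end{proposition}
\begin{proof}
The group acts on $\Qt(T(A))$ by differential automorphisms. It
suffices to extend this action to an action by field automorphisms on
an algebraic closure.

Let $I$ be the set of pairs $(B,f)$, where $B\subseteq A$ is a
finitely generated $K$-subalgebra and $0\neq f\in T(B)$. Write
$(B,f)\leqslant(B',f')$ if $B\subseteq B'$ and $f$ divides $f'$ in
$T(B')$. This preorder is directed, so there is an ultrafilter on $I$
containing all the sets $\{\,\beta\mid\beta\geqslant\alpha\,\}$. Let
$K^*$ be the corresponding ultrapower of $K$. It is an algebraically
closed field on which $G$ acts coordinatewise.

For each $(B,f)$ choose, by Lemma~\ref{density}, an equivariant
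homomorphism $T(B)\to K$ that does not vanish at $f$. Together these
define an equivariant homomorphism $T(A)\to K^*$. It is injective,
since a nonzero $f\in T(B)$ has nonzero image at all indices above
$(B,f)$. The algebraic closure of $\Qt(T(A))$ in $K^*$ is stable under
$G$, and we take it for $K'$.
\end{proof}

We say that $K'$ is an extension of $K$ {\it induced} from $A$. The
support of an element $a\in K'$ is a finite subset of $G$, and
\begin{equation}\label{translate}
\supp g(a)=g\cdot\supp a.
\end{equation}

\subsection{Layers of an algebraic closure}\label{sec43}

Derivations play no role in this subsection or the next. Let $k$ be an
algebraically closed field, $X$ a set of indeterminates, and
$\Omega=k(X)^\alg$. For a finite set $T\subseteq X$ let $\Omega_T$ be
the algebraic closure of $k(T)$ in $\Omega$. With a nonempty finite
set $S\subseteq X$ we associate two fields:
\begin{itemize}
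\item $N_S$ is generated by $k(S)$ and the $\Omega_T$ with
$T\subsetneq S$;
\item $N'_S$ is generated by $k(X)$ and the $\Omega_T$ with
$T\not\supseteq S$.
\end{itemize}
Thus $N_S\subseteq N'_S$, and $\Omega_S$ is an algebraic closure of
$N_S$.

\begin{lemma}\label{disjoint}
The fields $\Omega_S$ and $N'_S$ are linearly disjoint over $N_S$.
\end{lemma}
\begin{proof}
Let $O_T$ be the integral closure of $k[T]$ in $\Omega$, and let $P$
be the ring generated by $k[X]$ and the $O_T$ with $T\not\supseteq S$.
Then $N'_S=\Qt(P)$. Suppose that $a_1,\ldots,a_r\in\Omega_S$ are
linearly dependent over $N'_S$. After clearing denominators and
renumbering we have
$$
a_1p_1+\cdots+a_rp_r=0,\qquad p_l\in P,\quad p_1\neq0.
$$
Let $O$ be the integral closure in $\Omega$ of the polynomial ring
$\Omega_S[X\setminus S]$. It contains $P$, and $p_1$ divides in $O$ a
nonzero polynomial $q\in\Omega_S[X\setminus S]$. Since $k$ is
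infinite, we can give the variables in $X\setminus S$ values in $k$ at
which $q$ does not vanish. This evaluation extends to a homomorphism
of $\Omega_S$-algebras $\pi\colon O\to\Omega_S$, and $\pi(p_1)\neq0$.

We have $\pi(k[T])\subseteq k[T\cap S]$, whence
$\pi(O_T)\subseteq O_{T\cap S}$. Also $\pi(k[X])\subseteq k[S]$.
Therefore $\pi(P)\subseteq N_S$, and $\sum a_l\pi(p_l)=0$ is a
nontrivial linear relation over $N_S$.
\end{proof}

Let $M_n$ be the field generated by $k(X)$ and all $\Omega_T$ with
$|T|\leqslant n$. These fields form a chain
$$
k(X)=M_0\subseteq M_1\subseteq M_2\subseteq\ldots
$$
with union $\Omega$.

\begin{corollary}[``on gluing'']\label{gluing}
For $n\geqslant1$ the natural map
$$
\bigotimes_{|S|=n}\bigl(M_{n-1}\otimes_{N_S}\Omega_S\bigr)\to M_n,
$$
where the outer product is over $M_{n-1}$, is an isomorphism.
Consequently, let $\varphi$ be an embedding of $M_{n-1}$ into a field
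$W$, and for each $n$-element set $S$ let
$\varphi_S\colon\Omega_S\to W$ be an embedding that agrees with
$\varphi$ on $N_S$. Then $\varphi$ and all the $\varphi_S$ extend to a
unique embedding of $M_n$ into $W$.
\end{corollary}
\begin{proof}
Let $M'$ be generated by $M_{n-1}$ and some of the fields
$\Omega_{S'}$ with $|S'|=n$ and $S'\neq S$. Then
$N_S\subseteq M'\subseteq N'_S$, so by Lemma~\ref{disjoint} the map
$M'\otimes_{N_S}\Omega_S\to\Omega$ is injective. Its image is
algebraic over $M'$, and hence is a field. By induction, each finite
subproduct maps isomorphically onto the field generated by its
factors. Passing to the limit gives the first assertion. The second is
the universal property of the tensor product.
\end{proof}

\subsection{Admissible groups}\label{sec44}

\begin{definition}
A group $G$ is {\it admissible} if
\begin{enumerate}
\item it has a torsion-free subgroup $G^+$ of index at most two;
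\item for each involution $\sigma\in G$ the group
$C_G(\sigma)/\langle\sigma\rangle$ is left-orderable.
\end{enumerate}
\end{definition}

Under condition~1), finite subgroups of $G$ have order at most two,
and for an involution $\sigma$ we have
$$
C_G(\sigma)=\langle\sigma\rangle\times H_\sigma,\qquad
H_\sigma=C_G(\sigma)\cap G^+.
$$
So condition~2) says that the groups $H_\sigma$ are left-orderable.

\begin{proposition}\label{necessary}
A group $G$ that acts faithfully on an algebraically closed field
$\Omega$ is admissible.
\end{proposition}
\begin{proof}
Let $G^+$ be the stabilizer of $\ii$. Its index is at most two, and it
is torsion-free by~(F3). The fixed field $R$ of an involution $\sigma$
is real closed and stable under $H_\sigma$. The action of $H_\sigma$
on $R$ is faithful because $\Omega=R(\ii)$. It preserves the order
because the nonnegative elements of $R$ are the squares. Hence
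$H_\sigma$ is left-orderable.
\end{proof}

We turn to the converse. Fix an admissible group $G$, a subgroup $G^+$
as in the definition, and an algebraically closed field $k$ on which
$G$ acts with kernel $G^+$. Put $X=\{\,x_g\mid g\in G\,\}$ and extend
the action to $M_0=k(X)$ by $h(x_g)=x_{hg}$.

\begin{lemma}\label{centralizer}
For each involution $\sigma$, the action of $C_G(\sigma)$ on $M_0$
extends to an algebraic closure $W_\sigma$ of $M_0$.
\end{lemma}
\begin{proof}
By~(F3), $k=k_0(\ii)$, where the field $k_0$ of $\sigma$-invariants is
real closed. For $g\in G^+$ put
$$
a_g=x_g+x_{\sigma g},\qquad b_g=\ii\,(x_g-x_{\sigma g}).
$$
These elements are algebraically independent over $k$ and fixed by
$\sigma$. If $F$ is the field they generate over $k_0$, then
$M_0=F(\ii)$. An element $h\in H_\sigma$ fixes $k$ and sends $a_g,b_g$
to $a_{hg},b_{hg}$. Thus $H_\sigma$ permutes the new variables freely.
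Order the orbits arbitrarily, and order each orbit by means of a left
order on $H_\sigma$. This gives an invariant linear order on the
variables.

Compare two monomials by their exponents at the greatest variable at
which they differ, and call a polynomial over $k_0$ positive if its
leading coefficient is positive. We obtain an $H_\sigma$-invariant
ordering of $F$. By the existence and uniqueness in~(F3), the action
of $H_\sigma$ extends to the real closure $R$ of $F$. Put
$W_\sigma=R(\ii)$, where $H_\sigma$ fixes $\ii$ and $\sigma$ acts by
conjugation over $R$.
\end{proof}

\begin{theorem}\label{lifting}
The action of $G$ on $k(X)$ extends to $\Omega=k(X)^\alg$.
\end{theorem}
\begin{proof}
Let $\Sigma$ contain one involution from each conjugacy class of
involutions of $G$; it may be empty. By induction on $n$ we construct
compatible actions of $G$ on the fields $M_n$ and, for each
$\sigma\in\Sigma$, compatible $C_G(\sigma)$-equivariant embeddings
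$$
\iota_\sigma\colon M_n\to W_\sigma.
$$
For $n=0$ we take the given action and the inclusions. Suppose that
the construction has been carried out for $M_{n-1}$. If $|T|<n$, then
$g(\Omega_T)=\Omega_{gT}$, since $\Omega_T$ consists of the elements
algebraic over $k(T)$. Hence $g(N_S)=N_{gS}$ whenever $|S|=n$.

We first extend the action. Since $G$ acts freely on $X$, the
stabilizer $G_S$ of an $n$-element set $S$ is finite, and so has order
at most two. In each $G$-orbit of such sets choose a representative
$S$ for which $G_S=1$ or $G_S=\langle\sigma\rangle$ with
$\sigma\in\Sigma$. In the second case extend $\iota_\sigma|_{N_S}$ to
an embedding $\varepsilon_S\colon\Omega_S\to W_\sigma$. Its image is
the algebraic closure of $k(S)$ in $W_\sigma$, which is stable under
$\sigma$. Let $\sigma$ act on $\Omega_S$ as
$\varepsilon_S^{-1}\sigma\varepsilon_S$. In both cases $G_S$ now acts
on $\Omega_S$, extending its action on $N_S$.

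Choose representatives $t$ of the left cosets of $G_S$, including
$t=1$. Extend each map $t\colon N_S\to N_{tS}$ to an isomorphism
$\theta_t\colon\Omega_S\to\Omega_{tS}$, with $\theta_1$ the identity.
For $g\in G$ write $gt=t'h$, where $t'$ is a representative and
$h\in G_S$, and define $g$ on $\Omega_{tS}$ to be
$$
\theta_{t'}\circ h\circ\theta_t^{-1}\colon
\Omega_{tS}\to\Omega_{gtS}.
$$
These maps compose according to the group law, and on $N_{tS}$ they
agree with the action already defined. By Corollary~\ref{gluing} they
glue to an action of $G$ on $M_n$.

We now extend $\iota_\sigma$ for a fixed $\sigma\in\Sigma$. Consider a
$C_G(\sigma)$-orbit of $n$-element sets. If it is free, choose a set
$S$ in it and any extension
$\varepsilon\colon\Omega_S\to W_\sigma$ of $\iota_\sigma|_{N_S}$.
Otherwise a set $S'$ in the orbit is stabilized by an involution
$\tau$ commuting with $\sigma$. The group $\langle\sigma,\tau\rangle$
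is finite, so $\tau=\sigma$. Write $S'=gS$, where $S$ is the
representative of the $G$-orbit chosen above. Then $g^{-1}\sigma g$
generates $G_S$ and so belongs to $\Sigma$. It is therefore equal to
$\sigma$. Thus $g\in C_G(\sigma)$, and $S$ itself lies in the orbit
under consideration. In this case put $\varepsilon=\varepsilon_S$.

In either case $\varepsilon$ commutes with the stabilizer of $S$ in
$C_G(\sigma)$. Hence the embeddings
$$
c\circ\varepsilon\circ c^{-1}\colon\Omega_{cS}\to W_\sigma,\qquad
c\in C_G(\sigma),
$$
depend only on $cS$. They agree with $\iota_\sigma$ on $N_{cS}$.
Gluing them over all orbits by Corollary~\ref{gluing}, we obtain an
equivariant extension of $\iota_\sigma$ to $M_n$. This completes the
induction, and $G$ acts on $\Omega=\cup_nM_n$.
\end{proof}

One may always take $k=\Q^\alg$, with the elements outside $G^+$
acting by complex conjugation. So every admissible group acts
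faithfully on an algebraically closed field.

\section{Modular pairs}\label{sec5}

We now attach a cardinal number to each nonconstant element of a
differential field, and study how it changes under the extensions used
later.

\subsection{The equation of the \texorpdfstring{$j$}{j}-function}
\label{sec51}

Let $F$ be a differential field with constants $C$, and let
$y\in F\setminus C$. Denote by $F_y$ the set of those $w\in F$ for
which there is an element $dw/dy\in F$, necessarily unique, with
$$
\delta w=\frac{dw}{dy}\,\delta y\qquad\text{for all }\delta\in\Delta.
$$
This is a relatively algebraically closed subfield of $F$. From
$\delta_i\delta_kw=\delta_k\delta_iw$ we get
$\delta_i(dw/dy)\,\delta_ky=\delta_k(dw/dy)\,\delta_iy$, so that
$dw/dy\in F_y$. Thus $d/dy$ is a derivation of $F_y$ with constants
$C$. If $z\in F_y\setminus C$, then $F_z=F_y$, and the Schwarzian
derivative
$$
\{z;y\}=\frac{z'''}{z'}-\frac32\Bigl(\frac{z''}{z'}\Bigr)^2,\qquad
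{}'=\frac{d}{dy},
$$
is defined. It satisfies the chain rule
\begin{equation}\label{chain}
\{w;y\}=\{w;z\}\Bigl(\frac{dz}{dy}\Bigr)^2+\{z;y\}.
\end{equation}

We call nonconstant elements $z$ and $w$ {\it equivalent}, and write
$z\sim w$, if $w\in F_z$ and $\{w;z\}=0$. This condition does not
depend on the differential field containing $z$ and $w$. The Wronskian
of $1,z,w,zw$ with respect to $d/dz$ is $-2(dw/dz)^2\{w;z\}$.
Therefore $z\sim w$ if and only if $w=\gamma(z)$ for a fractional
linear transformation $\gamma\in\PGL_2(C)$.

The modular function satisfies $\{\tau;j(\tau)\}=\Psi(j(\tau))$, where
$$
\Psi(Y)=\frac{Y^2-1968\,Y+2654208}{2\,Y^2(Y-1728)^2}.
$$

\begin{definition}
A pair $(z,y)$ of nonconstant elements of $F$ is {\it modular} if
$z\in F_y$ and $\{z;y\}=\Psi(y)$. The set of all $y\in F$ for which
$(z,y)$ is modular is denoted by $J_F(z)$.
\end{definition}

If $(z,y)$ is modular, then $z$ is differentially algebraic over
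$\Q\langle y\rangle$. Let a dot denote $d/dz$. By~\eqref{chain} the
equation in the definition can be rewritten as
$\{y;z\}+\Psi(y)\dot y^2=0$. In terms of $\Delta$ this is the system
\begin{equation}\label{system}
\delta y=\dot y\,\delta z,\qquad
\delta\dot y=\ddot y\,\delta z,\qquad
\delta\ddot y=
\Bigl(\frac{3\ddot y^2}{2\dot y}-\Psi(y)\dot y^3\Bigr)\delta z
\qquad(\delta\in\Delta).
\end{equation}

Let $\Phi_N\in\Z[Y,W]$, $N\geqslant1$, be the modular polynomials
\cite[Ch.~5]{LaE}. They are irreducible and pairwise nonproportional,
they are monic in each variable up to sign, and
$\Phi_N(j(\tau),j(N\tau))=0$. Elements $y$ and $w$ of a field are
{\it isogenous} if $\Phi_N(y,w)=0$ for some $N$. This is an
equivalence relation, since it says that the elliptic curves with
invariants $y$ and $w$ are isogenous over an algebraic closure.
Isogenous elements are algebraic over each other. In a free composite
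they therefore have the same support.

\begin{lemma}\label{basic}
Let $F$ be an algebraically closed differential field, and let
$z,w\in F$ be nonconstant.
\begin{enumerate}
\item If $z\sim w$, then $J_F(z)=J_F(w)$. Otherwise these sets are
disjoint.
\item The set $J_F(z)$ is a union of isogeny classes of $F$, each of
which is infinite.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion follows from~\eqref{chain}. Let $y\in J_F(z)$ and
$\Phi_N(y,v)=0$. Then $v$ is a nonconstant element of $F_y$. Since $y$
is transcendental over $\Q$, there is an isomorphism
$\Q(y,v)\cong\Q(j(\tau),j(N\tau))$, and it carries $d/dy$ to
$d/dj(\tau)$. We have $\{\tau;j(N\tau)\}=\Psi(j(N\tau))$. The chain
rule for $\tau$, $j(N\tau)$, $j(\tau)$ thus gives the identity
$$
\Psi(y)=\Psi(v)\Bigl(\frac{dv}{dy}\Bigr)^2+\{v;y\}.
$$
Comparing it with the chain rule for $z$, $v$, $y$, we obtain
$\{z;v\}=\Psi(v)$. Finally, the $\Phi_N(y,W)$ are pairwise
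nonproportional irreducible polynomials over $\Q(y)$, so together they
have infinitely many roots.
\end{proof}

We denote by $\nu_F(z)$ the number of isogeny classes in $J_F(z)$. It
depends only on the equivalence class of $z$ and is preserved by
differential isomorphisms.

We shall use the following theorem \cite[Theorem~1.3]{PT}.

\begin{theorem*}[Pila--Tsimberman]
Let $(z_1,y_1),\ldots,(z_n,y_n)$ be modular pairs in a differential
field with constants $C$, and suppose that no two of the $y_i$ are
isogenous. Then
$$
\trdeg_C C(z_i,y_i,\dot y_i,\ddot y_i\mid 1\leqslant i\leqslant n)
\geqslant 3n+\operatorname{rank}(\delta_kz_i),
$$
where the dots over $y_i$ denote $d/dz_i$.
\end{theorem*}

Only the following consequence is needed. Under the same hypotheses,
\begin{equation}\label{ax}
\trdeg_\Q\Q(z_i,y_i,\dot y_i,\ddot y_i\mid 1\leqslant i\leqslant n)>3n.
\end{equation}

\subsection{Pairs in free composites}\label{sec52}

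For the rest of this section $K$ is an algebraically closed
differential field.

\begin{lemma}\label{independence}
Let $(z_1,y_1),\ldots,(z_n,y_n)$ be modular pairs in a differential
extension $E$ of $K$, with $z_i\in K$ and $y_i\notin K$. If no two of
the $y_i$ are isogenous, then the $3n$ elements
$y_i,\dot y_i,\ddot y_i$ are algebraically independent over $K$.
\end{lemma}
\begin{proof}
Otherwise they are algebraically dependent over a finitely generated
subfield of $K$ containing the $z_i$. Let $t$ be the transcendence
degree of this subfield over $\Q$. In the free composite of $N$ copies
of $E^\alg$ over $K$ we obtain $nN$ modular pairs. No two of their
second coordinates are isogenous, since those coming from different
copies have different supports. By~\eqref{ax},
$$
3nN<t+(3n-1)N,
$$
which is false for $N\geqslant t$.
\end{proof}

Let $z\in K$ be nonconstant, and take three indeterminates
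$y,\dot y,\ddot y$. Formulas~\eqref{system} extend the derivations to
$K(y,\dot y,\ddot y)$. On the subfield $\Q(y,\dot y,\ddot y)$ each
$\delta$ acts as $\delta z\cdot D$ for one and the same derivation $D$
of that subfield. There
$\delta_i\delta_k=\delta_i\delta_kz\cdot D+\delta_iz\,\delta_kz\cdot D^2$,
so the extended derivations commute. Put
$$
\Gen(K,z)=K(y,\dot y,\ddot y)^\alg.
$$
The pair $(z,y)$ is modular, and we call $y$ the {\it generic
solution}.

\begin{corollary}\label{generic}
Let $(w,v)$ be a modular pair in $\Gen(K,z)$ with $w\in K$ and
$v\notin K$. Then $v$ is isogenous to the generic solution, and
$w\sim z$.
\end{corollary}
\begin{proof}
The field $\Gen(K,z)$ has transcendence degree three over $K$. By
Lemma~\ref{independence} with $n=2$, the elements $v$ and $y$ are
isogenous. Lemma~\ref{basic} then gives $w\sim z$.
\end{proof}

The next theorem takes the place of the theorem on new constants
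in~\cite{Tr}. Note that it puts no condition on $z$.

\begin{theorem}\label{onefactor}
Let $E$ be a free composite over $K$. If $(z,y)$ is a modular pair in
$E$, then $y$ belongs to one of the factors.
\end{theorem}
\begin{proof}
Suppose that $\supp y$ has at least two elements. Split the index set
into two parts, each meeting $\supp y$, and regroup the factors. Then
$E$ is the free composite of two fields $A$ and $B$, neither of which
contains $y$. For some $t$, the elements $z,y,\dot y,\ddot y$ are
algebraic over a field generated over $\Q$ by $t$ elements of $A$ and
$t$ elements of $B$.

Let $E'$ be the free composite over $K$ of copies $A_1,\ldots,A_N$ of
$A$ and copies $B_1,\ldots,B_N$ of $B$. For each $(i,k)$ the
isomorphism $A\otimes B\to A_i\otimes B_k$ extends to a differential
embedding of $E$ into $E'$. Let $(z_{ik},y_{ik})$ be the image of
$(z,y)$. The support of $y_{ik}$ consists exactly of the indices of
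$A_i$ and $B_k$, so no two of the $N^2$ elements $y_{ik}$ are
isogenous. On the other hand, all the elements
$z_{ik},y_{ik},\dot y_{ik},\ddot y_{ik}$ are algebraic over a field
with $2Nt$ generators. Inequality~\eqref{ax} gives $3N^2<2Nt$, which
is false for large $N$.
\end{proof}

\begin{corollary}\label{indeterminate}
Let $u$ be a differential indeterminate over $K$. If $(z,y)$ is a
modular pair in $K\langle u\rangle^\alg$, then $y\in K$.
\end{corollary}
\begin{proof}
Embed $K\langle u\rangle^\alg$ into the free composite of two copies
$K\langle u_1\rangle^\alg$ and $K\langle u_2\rangle^\alg$ by sending
$u$ to $u_1+u_2$. By Theorem~\ref{onefactor}, the image of $y$ lies in
$K\langle u_i\rangle^\alg$ for $i=1$ or $i=2$. The elements $u_1+u_2$
and $u_i$ are differentially independent over $K$, so
$K\langle u_1+u_2\rangle^\alg\cap K\langle u_i\rangle^\alg=K$.
\end{proof}

\subsection{Local simplicity}\label{sec53}

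\begin{proposition}\label{simple}
Let $B$ be a simple differentially finitely generated $K$-algebra, and
let $E=\Qt(B)^\alg$. If $z\in K$ is nonconstant and $J_K(z)$ is not
empty, then $J_E(z)=J_K(z)$.
\end{proposition}
\begin{proof}
Suppose that $y\in J_E(z)\setminus K$. By~\eqref{system}, the ring
$$
P=K\bigl[y,\dot y,\ddot y,\,(\dot y\,y\,(y-1728))^{-1}\bigr]
$$
is a differential subalgebra of $E$. The algebra generated by $B$ and
$P$ is a domain algebraic over $B$, so each of its nonzero ideals
contains a nonzero element of $B$. It is therefore simple. By~(F1),
$P$ is locally simple.

The elements $y,\dot y,\ddot y$ are algebraically independent over $K$
by Lemma~\ref{independence}. Hence each $v\in J_K(z)$ defines a
differential $K$-homomorphism $P\to K$ with $y\mapsto v$. Let
$\mathfrak a$ be the intersection of their kernels. The set $J_K(z)$
is infinite by Lemma~\ref{basic}, so $\mathfrak a\cap K[y]=0$. Since
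$P$ is Noetherian, the radical differential ideal $\mathfrak a$ is the
intersection of finitely many minimal primes, and these are
differential. One of them, say $\mathfrak p$, satisfies
$\mathfrak p\cap K[y]=0$. The image of $y$ in $\Qt(P/\mathfrak p)$
does not lie in $K$. It is nonconstant because $\dot y$ is invertible
in $P$, and it forms a modular pair with $z$.
Lemma~\ref{independence} now shows that $\mathfrak p=0$.

Thus $\mathfrak a=0$. For every nonzero $s\in P$, one of our
homomorphisms does not vanish at $s$ and so extends to $P_s$. Its
kernel is a proper differential ideal containing a nonzero element
$y-v$. This contradicts the local simplicity of $P$.
\end{proof}

\section{Marked fields}\label{sec6}

The number $\nu(z)$ sees $z$ only up to equivalence. We shall use
several such numbers together to record a tuple of elements exactly.
Put
$$
f(x)=3x^4-8x^3+6x^2.
$$
Since $f'(x)=12x(x-1)^2$, the map $f$ of the projective line is
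ramified exactly at $0$, $1$ and $\infty$, with indices $2$, $3$
and~$4$.

Let $K$ be an algebraically closed differential field,
$r=(a_1,a_2,a_3,a_4)\in K^4$, and $u$ a differential indeterminate
over $K$. Put
$$
x_0=u,\qquad x_i=u^{4i+1}+a_i\quad(1\leqslant i\leqslant4).
$$
The {\it marks} of $(u,r)$ are the fourteen polynomials
$$
x_i,\quad f(x_i)\quad(0\leqslant i\leqslant4),\qquad\qquad
x_0x_i\quad(1\leqslant i\leqslant4).
$$
Their degrees in $u$ are $4i+1$, $4(4i+1)$ and $4i+2$, respectively.
These fourteen numbers are distinct. The degree of a mark $z$ is
denoted by $\deg z$. Every mark is differentially transcendental over
$K$.

\begin{lemma}\label{block}
There is an algebraically closed differential extension $D=D(K,r)$ of
$K\langle u\rangle$, of cardinality $|K|$, such that
\begin{enumerate}
\item $\nu_D(z)=\deg z$ for every mark $z$ of $(u,r)$;
\item $J_D(w)=J_K(w)$ for every nonconstant $w\in K$.
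\end{enumerate}
\end{lemma}
\begin{proof}
Put $U=K\langle u\rangle^\alg$. For each mark $z$ take $\deg z$ copies
of $\Gen(U,z)$, and let $D$ be the free composite over $U$ of all
these fields. Consider a modular pair $(w,v)$ in $D$ with $w\in U$. By
Theorem~\ref{onefactor}, $v$ lies in a factor $\Gen(U,z)$. If
$v\in U$, then $v\in K$ by Corollary~\ref{indeterminate}. If
$v\notin U$, then by Corollary~\ref{generic} we have $w\sim z$, and
$v$ is isogenous to the generic solution in that factor.

The constants of $K\langle u\rangle$ lie in $K$, so equivalent
elements of $K(u)$ have the same degree as rational functions of $u$.
Hence no mark is equivalent to another mark or to an element of $K$.
This proves~2). If $w$ is a mark, the case $v\in K$ is impossible,
since $w$ is differentially algebraic over $\Q\langle v\rangle$. So
$J_D(w)$ consists of the isogeny classes of the generic solutions in
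the $\deg w$ copies of $\Gen(U,w)$. These classes are distinct,
because the solutions have different supports.
\end{proof}

\begin{definition}\label{defmarked}
A {\it marked field} is a differential field $L$ together with the
following data:
\begin{itemize}
\item a chain $K_0\subseteq K_1\subseteq\ldots$ of algebraically
closed differential subfields with union $L$;
\item a map $\rho$ of $L^2$ onto an ordinal;
\item disjoint sets $T_0,T_1,\ldots$ and, for each $t\in T_n$, an
element $u_t\in K_{n+1}$ and a tuple $r_t\in K_n^4$.
\end{itemize}
The data must satisfy the following conditions:
\begin{enumerate}
\item the family $(u_t)_{t\in T_n}$ is differentially independent over
$K_n$;
\item the tuples $r_t$ are exactly the $(a_1,a_2,a_3,a_4)\in L^4$ with
$\rho(a_1,a_2)\leqslant\rho(a_3,a_4)$;
\item $\nu_L(z)=\deg z$ for every mark $z$ of every pair $(u_t,r_t)$;
\item $\nu_L(z)$ is infinite for every nonconstant $z\in L$ that is
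not equivalent to one of these marks.
\end{enumerate}
\end{definition}

We call the elements of $T_n$ {\it blocks of level} $n$, and write
$x_{t,i}$ for the element $x_i$ formed from $(u_t,r_t)$.

\begin{proposition}\label{decoding}
Let $L'$ and $L$ be marked fields with maps $\rho'$ and $\rho$. Every
differential isomorphism $\varphi\colon L'\to L$ satisfies
$$
\rho(\varphi(a),\varphi(b))=\rho'(a,b)\qquad\text{for all }a,b\in L'.
$$
\end{proposition}
\begin{proof}
Let $C$ be the field of constants of $L$, and let $K_n$ and $T_n$ be
the data of $L$. By~(F2), the field $K_n\langle u_s\mid s\in
T_n\rangle$ is linearly disjoint from $C$ over the constants of $K_n$.
Hence the $u_s$ with $s\in T_n$ are algebraically independent over the
composite $K_nC$. The marks of blocks of lower level lie in $K_n$. It
follows that two marks belonging to different blocks cannot each be
algebraic over the field generated by $C$ and the other.

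By conditions~3) and~4), $\varphi$ sends a mark of degree $d$ to an
element equivalent to a mark of degree $d$. Fix a block $t$ of $L'$
and an index $0\leqslant i\leqslant4$. Then
$$
\varphi(x_{t,i})=\gamma(x_{s,i}),\qquad
\varphi(f(x_{t,i}))=\gamma'(f(x_{s',i}))
$$
for some blocks $s,s'$ of $L$ and some $\gamma,\gamma'\in\PGL_2(C)$.
Thus $f(\gamma(x_{s,i}))=\gamma'(f(x_{s',i}))$, and the preceding
paragraph gives $s=s'$. Since $x_{s,i}$ is transcendental over $C$, we
get $f\circ\gamma=\gamma'\circ f$. So $\gamma$ preserves the
ramification indices of $f$. It fixes $0$, $1$ and $\infty$, and is
the identity. We have found blocks $s_0,\ldots,s_4$ with
$$
\varphi(x_{t,i})=x_{s_i,i}.
$$

We claim that these blocks coincide. Suppose that $s_i\neq s_0$.
Applying $\varphi$ to the mark $x_{t,0}x_{t,i}$, we obtain
$$
x_{s_0,0}\,x_{s_i,i}=\gamma(x_{s,0}\,x_{s,i})
$$
for some block $s$ and some $\gamma\in\PGL_2(C)$. Let $n$ be the
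greatest of the levels of $s_0$, $s_i$ and $s$. Regard both sides as
rational functions over $K_nC$ in the variables of level $n$. If $s$
has level $n$, then the right-hand side has degree $4i+2$ in $u_s$,
while the left-hand side has degree $0$, $1$ or $4i+1$. If $s$ has
lower level, then the right-hand side lies in $K_nC$, while the
left-hand side is a polynomial of positive degree. Both cases are
impossible, and the claim follows.

The $i$th coordinate of $r_t$ is $x_{t,i}-x_{t,0}^{4i+1}$, so
$\varphi(r_t)=r_{s_0}$. The same argument applies to $\varphi^{-1}$.
By condition~2),
$$
\rho'(a_1,a_2)\leqslant\rho'(a_3,a_4)\iff
\rho(\varphi(a_1),\varphi(a_2))\leqslant
\rho(\varphi(a_3),\varphi(a_4)).
$$
Thus $\varphi$ induces an order isomorphism between the ranges of
$\rho'$ and $\rho$. An order isomorphism between ordinals is the
identity.
\end{proof}

\section{Realization theorem}\label{sec7}

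\begin{theorem}\label{extension}
Let a group $G$ act faithfully on an algebraically closed differential
field $K$, and let $\kappa\geqslant|K|+|G|$. Then there are $2^\kappa$
pairwise nonisomorphic differentially closed fields $L\supseteq K$ of
cardinality $\kappa$, to each of which the action extends in such a
way that
$$
\diffaut(L)=G.
$$
Each $L$ is the union of a chain
$K\subseteq K_0\subseteq K_1\subseteq\ldots$ of induced extensions.
\end{theorem}
\begin{proof}
Adjoin to $K$ algebraically independent constants $c_\alpha$,
$\alpha<\kappa$, and let $K_0$ be induced from the algebraic closure
of the resulting field. By~\eqref{translate}, the $c_\alpha$ have
trivial stabilizers and lie in different orbits. So $G$ has $\kappa$
orbits on the diagonal of $K_0^2$ and $\kappa$ orbits outside it. Fix
a set $Y\subseteq\kappa$ with $|Y|=|\kappa\setminus Y|=\kappa$. Choose
a surjection $\rho\colon K_0^2\to\kappa$ whose fibres are the orbits
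and which maps the diagonal onto $Y$.

Suppose that we have constructed an algebraically closed field $K_n$
of cardinality $\kappa$ with an action of $G$, a map $\rho$ of $K_n^2$
onto an ordinal whose fibres are the orbits, and the blocks of levels
less than $n$. We call the marks of these blocks {\it old}. Assume
that the set of old marks is stable under $G$, and that
$\nu_{K_n}(z)=\deg z$ for each old mark $z$. Put
$$
\Gamma_n=\{\,(a_1,a_2,a_3,a_4)\in K_n^4\mid
\rho(a_1,a_2)\leqslant\rho(a_3,a_4)\,\}.
$$
Let $A_n$ be the free composite over $K_n$ of the following fields:
\begin{enumerate}
\item[(a)] $\Qt(B)^\alg$, where $B$ runs over the simple
differentially finitely generated $K_n$-algebras, one from each
isomorphism class;
\item[(b)] $\Gen(K_n,w)$, where $w$ runs over the nonconstant elements
of $K_n$ not equivalent to an old mark;
\item[(c)] $D(K_n,r)$, with indeterminate $u_r$, where $r$ runs over
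$\Gamma_n$.
\end{enumerate}
By the Ritt--Raudenbush theorem there are at most $\kappa$ factors of
type~(a), so $|A_n|=\kappa$. Let $K_{n+1}$ be an extension of $K_n$
induced from $A_n$ (Proposition~\ref{induced}). It has cardinality
$\kappa$, and it is the free composite over $K_n$ of the fields
$g(E)$, where $g\in G$ and $E$ is a factor of $A_n$. Extend $\rho$ to
$K_{n+1}^2$ by numbering the new orbits with the next ordinals. Put
$$
T_n=\{n\}\times G\times\Gamma_n,\qquad
u_{(n,g,r)}=g(u_r),\qquad r_{(n,g,r)}=g(r).
$$
The elements $u_t$, $t\in T_n$, belong to different factors, so they
are differentially independent over $K_n$. The tuples $r_t$ run over
$\Gamma_n$, because this set is stable under $G$. The set of new marks
is stable under $G$ as well.

We check that $\nu_{K_{n+1}}(z)=\deg z$ for all marks, old and new.
First let $z$ be old and $y\in J_{K_{n+1}}(z)$. By
Theorem~\ref{onefactor}, $y$ lies in some factor $g(E)$. Then
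$g^{-1}(y)\in J_E(g^{-1}(z))$, and $g^{-1}(z)$ is an old mark. If $E$
is of type~(a), then $g^{-1}(y)\in K_n$ by Proposition~\ref{simple},
which applies because $\nu_{K_n}(g^{-1}(z))\geqslant1$. For types~(b)
and~(c) the same conclusion follows from Corollary~\ref{generic} and
Lemma~\ref{block}, respectively. Hence $J_{K_{n+1}}(z)=J_{K_n}(z)$.

Now let $z$ be new. After applying an element of $G$ we may assume
that $z$ is a mark of $(u_r,r)$ in the factor $D=D(K_n,r)$. Again each
$y\in J_{K_{n+1}}(z)$ lies in some factor, and $z$ is differentially
algebraic over that factor. But $z$ is differentially transcendental
over every factor other than $D$. So $y\in D$, and Lemma~\ref{block}
gives $\nu_{K_{n+1}}(z)=\deg z$. This completes the inductive step.

Put $L=\cup_nK_n$. Conditions~1)--3) of Definition~\ref{defmarked}
hold by construction. If a nonconstant $z\in K_n$ is not equivalent to
any mark, then for each $l\geqslant n$ a factor of type~(b) supplies
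an element of $J_L(z)$ in $K_{l+1}\setminus K_l$. No two of these
elements are isogenous. Thus condition~4) holds, and $L$ is a marked
field.

The field $L$ is differentially closed, by the argument used
in~\cite{Tr}. Let $B=L\{y_1,\ldots,y_l\}/\mathfrak m$ be simple. As a
radical differential ideal, $\mathfrak m$ is generated by a finite set
of polynomials, whose coefficients lie in some $K_n$. This set is
contained in a maximal differential ideal of $K_n\{y_1,\ldots,y_l\}$,
so it has a zero in a factor of type~(a) of $A_n$. This zero defines a
differential $L$-homomorphism $B\to L$. It is injective since $B$ is
simple, and hence $B=L$.

The group $G$ acts faithfully on $L$. Let $\varphi\in\diffaut(L)$. By
Proposition~\ref{decoding}, $\varphi$ maps each $G$-orbit in $L^2$ to
itself. So for every $b\in L$ there is $g_b\in G$ with
$$
(\varphi(c_0),\varphi(b))=(g_b(c_0),g_b(b)).
$$
Since $c_0$ has trivial stabilizer, $g_b$ does not depend on $b$.
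Therefore $\varphi\in G$.

Finally, $Y=\kappa\cap\{\,\rho(a,a)\mid a\in L\,\}$. By
Proposition~\ref{decoding}, different sets $Y$ give nonisomorphic
fields, and there are $2^\kappa$ choices of $Y$.
\end{proof}

\begin{theorem}\label{main}
For a differential field $K$ and a group $G$ the following conditions
are equivalent:
\begin{enumerate}
\item $G\cong\diffaut(L/K)$ for some differentially closed field
$L\supseteq K$;
\item either $G$ is torsion-free, or $G$ is admissible and $K$ is
formally real;
\item for every cardinal $\kappa\geqslant|K|+|G|$ there are $2^\kappa$
pairwise nonisomorphic differentially closed fields $L\supseteq K$ of
cardinality $\kappa$ with
$$
\diffaut(L)=\diffaut(L/K)\cong G.
$$
\end{enumerate}
In particular, a group is the automorphism group of a differentially
closed field if and only if it is admissible.
\end{theorem}
\begin{proof}
Clearly~3) implies~1). Assume~1). Then $G$ is admissible by
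Proposition~\ref{necessary}. If $G$ is not torsion-free, then by~(F3)
it contains an involution whose fixed field is real closed. That field
contains $K$, so $K$ is formally real.

Assume~2), and put $k=K^\alg$. If $G$ is torsion-free, take $G^+=G$
and let $G$ act trivially on $k$. Otherwise $G^+$ has index two. In
that case write $k=k_0(\ii)$, where $k_0$ is a real closure of $K$,
and let the elements outside $G^+$ act by conjugation over $k_0$. By
Theorem~\ref{lifting}, $G$ acts faithfully on
$\Omega=k(x_g\mid g\in G)^\alg$ and fixes $K$ pointwise. Extend the
derivations of $K$ to $\Omega$ by declaring the $x_g$ to be constants.
The action is differential on $K(x_g\mid g\in G)$, and hence on its
algebraic closure $\Omega$. Since $|\Omega|=|K|+|G|$,
Theorem~\ref{extension} applied to $\Omega$ gives~3).

For the last assertion take $K=\Q$.
\end{proof}

The cases $G=1$, $G=\Z/2\Z$ and $G=\Z$ give the following answers to
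the questions mentioned in the introduction.

\begin{corollary}\label{marker}
Every differential field embeds into a rigid differentially closed
field of the same cardinality. In every infinite cardinality there are
differentially closed fields whose automorphism groups are trivial, of
order two, and infinite cyclic. No finite group of order greater than
two occurs.
\end{corollary}

\begin{corollary}
A group of cardinality at most $2^{\aleph_0}$ embeds into the
automorphism group of the field $\mathbb C$ if and only if it is
admissible.
\end{corollary}
\begin{proof}
Necessity is Proposition~\ref{necessary}. For sufficiency apply
Theorem~\ref{main} with $K=\Q$ and $\kappa=2^{\aleph_0}$. As a field,
$L$ is then isomorphic to $\mathbb C$.
\end{proof}

\begin{example}
We illustrate the condition on centralizers. Let $H$ be a torsion-free
group, so that $H$ itself is the automorphism group of a
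differentially closed field.

The free product $H*(\Z/2\Z)$ always occurs as well. Indeed, the
kernel of its projection onto $\Z/2\Z$ is isomorphic to $H*H$ and is
torsion-free, and each involution generates its own centralizer.

The direct product $H\times\Z/2\Z$ has a single involution, and the
quotient of its centralizer by that involution is $H$. So this product
occurs if and only if $H$ is left-orderable. For example, the
Hantzsche--Wendt group
$$
H=\langle\,a,b\mid ab^2a^{-1}=b^{-2},\ ba^2b^{-1}=a^{-2}\,\rangle
$$
is torsion-free but not left-orderable. Both $H$ and $\Z/2\Z$ are
automorphism groups of countable differentially closed fields, while
their direct product acts faithfully on no differentially closed
field.
\end{example}

\section{Connection with ordered differential fields}\label{sec8}

In this section there is one derivation. An {\it ordered differential
field} is a differential field with a field ordering; no relation
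between the two structures is assumed. It is {\it closed} if every
finite system of differential equations and inequalities over it that
is solvable in an ordered differential extension is solvable in the
field itself~\cite{Si1}. A closed ordered differential field $R$ is
real closed, and $R(\ii)$ is differentially closed~\cite{Si2}. These
two properties do not characterize closed ordered differential fields.

\begin{theorem}\label{ordered}
In every infinite cardinality there is a real closed differential
field $R$ such that $R(\ii)$ is differentially closed and has exactly
two automorphisms, but $R$ is not a closed ordered differential field.
\end{theorem}
\begin{proof}
Let $K=\Q(z)^\alg$ with $\delta z=1$, and let $\sigma$ be the
conjugation of $K$ over a real closure of $\Q(z)$. Apply
Theorem~\ref{extension} to $G=\langle\sigma\rangle$, and let $R$ be
the fixed field of $\sigma$ in the resulting field $L$. By~(F3), $R$
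is real closed and $L=R(\ii)$.

We have $z\in R$, and we claim that $J_R(z)$ is empty. Let
$y\in J_L(z)$. Since $K$ has transcendence degree one over $\Q$,
inequality~\eqref{ax} shows that $y\notin K$. Consider the first
member of the chain $K\subseteq K_0\subseteq K_1\subseteq\ldots$ that
contains $y$. It is an induced extension of the preceding member, and
by Theorem~\ref{onefactor} the support of $y$ in it consists of a
single element of $G$. By~\eqref{translate}, $\sigma(y)$ has a
different support. So $y\notin R$.

On the other hand, the purely transcendental extension
$R(y,\dot y,\ddot y)$ with the derivation~\eqref{system} has an
ordering that extends the ordering of $R$. It contains a solution of
the system
$$
\delta y\neq0,\qquad\{y;z\}+\Psi(y)(\delta y)^2=0,
$$
which has no solution in $R$. Hence $R$ is not closed.
\end{proof}

\end{document}
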